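\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bt}{\mathbf t}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Dimension two is optimal for De Giorgi type results on stable solutions of local and nonlocal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
$$L(u_i)=H_i(u_1,\dots,u_m)\quad\text{in }\RR^n,$$
where $-L$ is the Laplacian or the generator of an isotropic jump process of finite range. Fazly and Ghoussoub, in the local case, and Fazly and Gui, in the nonlocal case, proved that bounded stable solutions of symmetric systems are one-dimensional when $n=2$. We show that this statement holds if and only if $n\le2$. For each such operator in $\RR^3$ we construct a $C^\infty$ cooperative gradient system of eighteen equations and a bounded stable solution whose transition layers are spheres. Its energy in balls of radius $R$ is at most $R^{2+o(1)}$, whereas a bound $CR^2$ forces one-dimensional symmetry. We also show that the planar theorem fails for systems that are not symmetric.
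\end{abstract}

\maketitle

\section{Introduction and main results}

A symmetric jump process in $\RR^n$ with an even, measurable jump kernel $J\ge0$ has generator $-L$, where
\begin{equation}\label{L}
Lv(x)=\lim_{\epsilon\to0}\int_{|y|>\epsilon}[v(x)-v(x+y)]J(y)\,dy .
\end{equation}
Brownian motion corresponds to $L=-\Delta$. Removing the long jumps of an $\alpha$-stable process, $0<\alpha<2$, leads to the finite range kernels
\begin{equation}\label{J}
c\,|y|^{-n-\alpha}\mathbf 1_{\{|y|\le\delta\}}\le J(y)\le C|y|^{-n-\alpha}\mathbf 1_{\{|y|\le\kappa\}},\qquad 0<\delta\le\kappa .
\end{equation}
This article concerns bounded solutions, with bounded gradient, of
\begin{equation}\label{main}
L_i(u_i)=H_i(u)\quad\text{in }\RR^n,\qquad i=1,\dots,m,
\end{equation}
for operators $L_i$ of this kind. We determine the dimensions in which stability forces each $u_i$ to be one-dimensional, that is, a function of $x\cdot e$ for some vector $e$.

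\subsection{Scalar equations: $m=1$}
De Giorgi conjectured that bounded monotone solutions of $-\Delta u=u-u^3$ are one-dimensional for $n\le8$. This was proved by Ghoussoub and Gui \cite{gg} for $n=2$, by Ambrosio and Cabr\'e \cite{ac} for $n=3$, and by Savin \cite{sav} for $n\le8$ under a limit condition. The planar proof covers stable solutions. It rests on a linear Liouville theorem \cite{bcn,gg}, which Barlow \cite{bar} showed to be false for $n\ge3$. For compactly supported kernels in the plane, see Hamel, Ros-Oton, Sire and Valdinoci \cite{hrsv}.

Despite the failure of the linear theorem, bounded stable solutions of the Allen--Cahn equation in $\RR^3$ are one-dimensional. This was proved recently by Liu, Luo, Wang, Wei, Wei and Wu \cite{llw} and by Chan, Fern\'andez-Real, Figalli, Florit-Simon and Serra \cite{cff}. The preprint \cite{oa} reaches $n\le7$, and \cite{frac} does the same for $(-\Delta)^s$ with $1/2\le s<1$. Stable solutions that are not one-dimensional were constructed by Pacard and Wei \cite{pw} for $n\ge8$, and by Lu, Wang, Wei and Wu \cite{lww} for an anisotropic quasilinear equation with $n\ge4$.

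\subsection{Systems of equations: $m\ge1$}
We use the notions of \cite{fgui}, which go back to \cite{fg,mf}.

\begin{dfn}\label{stable}
A solution $u$ of \eqref{main} is stable if the linearized system
$$L_i(\phi_i)=\sum_j\partial_jH_i(u)\phi_j\quad\text{in }\RR^n$$
has a solution with components of constant sign such that $\partial_jH_i(u)\phi_i\phi_j>0$ for $i\ne j$. The system \eqref{main} is symmetric if $\partial_jH_i=\partial_iH_j$ for all $i,j$.
\end{dfn}

\begin{thmA}[Fazly and Gui {\cite[Theorem 3.1]{fgui}}]
Let $n=2$. Suppose that each kernel satisfies \eqref{J}, or satisfies it near the origin and obeys $\int_{r<|y|<2r}J\le Cr^{-\theta}$ for large $r$ with $\theta>3$. Then every component of a bounded stable solution of a symmetric system \eqref{main} is one-dimensional.
\end{thmA}

For the Laplacian this is due to Fazly and Ghoussoub \cite{fg}, who also treated monotone solutions in $\RR^3$. Fazly and Gui expect one-dimensional symmetry in three dimensions too, and suggest a proof that uses monotonicity. In view of \cite{llw,cff,oa}, one would like to have Theorem A itself for $n=3$, or even for $n\le7$. Our main result shows that it fails for every $n\ge3$, even for a single isotropic operator and a smooth nonlinearity.

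\begin{thm}\label{thm1}
Let $n\ge3$, and let $L$ be $-\Delta$ or the operator \eqref{L} with any radial kernel satisfying \eqref{J}. There are a potential $F\in C^\infty(\RR^{18})$, with $\partial_{ij}F\ge0$ on $\RR^{18}$ for all $i\neq j$, and a stable solution of
\begin{equation}\label{grad}
L(u_i)=\partial_iF(u)\quad\text{in }\RR^n,\qquad i=1,\dots,18,
\end{equation}
bounded together with all its derivatives, twelve of whose components are not one-dimensional. For $n=3$, the zero set of each of these components consists of infinitely many disjoint spheres, and
\begin{equation}\label{energy}
\sup_{x_0\in\RR^3}\int_{B_R(x_0)}|\nabla u|^2\le CR^2e^{C\sqrt{\log R}}\qquad\text{for }R\ge2 .
\end{equation}
Moreover, $F$ can be taken arbitrarily close in $C^\infty_{\rm loc}$ to a fixed decoupled potential $\sum_iF_i(z_i)$.
\end{thm}

\begin{cor}
For $L=-\Delta$, and for each radial kernel satisfying \eqref{J}, the conclusion of Theorem A holds for all symmetric systems if and only if $n\le2$.
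\end{cor}

The exponent $2$ in \eqref{energy} cannot be lowered. This follows from the next form of Theorem A, valid in all dimensions, whose proof is the classical argument of \cite{bcn,ac,fg,hrsv}.

\begin{prop}\label{prop1}
Let each $L_i$ be $-\Delta$, or have a kernel that is positive near the origin and satisfies $\int|y|^2J_i<\infty$. Let $u$ be a stable solution of a symmetric system \eqref{main} in $\RR^n$, with $u$ and $\phi$ smooth. If $\sup_{x_0}\int_{B_R(x_0)}|\nabla u|^2\le CR^2$ for $R\ge1$, then each $u_i$ is one-dimensional.
\end{prop}

It is suggested in \cite{fgui} that the symmetry of the system is essential in Theorem A. We confirm this.

\begin{thm}\label{thm2}
Let $n=2$, and let $L$ be $-\Delta$ or have a radial kernel satisfying \eqref{J}. There is $H\in C^\infty(\RR^{14};\RR^{14})$ such that $L(u_i)=H_i(u)$ has a smooth bounded stable solution, with bounded gradient, one of whose components is nonzero and compactly supported.
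\end{thm}

The idea behind Theorem \ref{thm1} is the following. A spherical layer of radius $R$ is unstable, but only by an amount $R^{-2}$. We attach it weakly, at many points that we call pins, to much larger spherical layers of other components. As in the crushed ice problem \cite{rt}, many weak pins act like a potential, and this potential stabilizes the sphere. Each larger sphere supports only one pin, at a negligible cost, and is itself pinned to the next generation. We first prescribe $u$ and then build $F$. Three components of $u$ record the position $x$, which allows $F$ to distinguish the spheres.

In our example the couplings $\partial_{ij}F$ are positive on the range of $u$, but not on its closure. We do not decide what happens in $\RR^3$ for analytic $F$, for uniformly positive couplings, or for small $m$.

The article is organized as follows. We construct $u$ in Section \ref{secu} and $F$ in Section \ref{secF}. In Section \ref{secstab} we prove stability and complete the proof of Theorem \ref{thm1}. Section \ref{seclast} contains the proofs of Proposition \ref{prop1} and Theorem \ref{thm2}.

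\section{A family of spherical transition layers}\label{secu}

In Sections \ref{secu}--\ref{secstab} we take $n=3$. After a dilation we may assume $\kappa\le1$. Then $L$ commutes with translations and rotations, and $|Lv(x)|\le C\sup_{B_1(x)}|D^2v|$. We write $\jb x=(1+|x|^2)^{1/2}$ and fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

The construction depends on an integer $k_0$, always assumed large. Constants $c,C$ may depend on $L$ and on the number of derivatives being estimated, but not on $k_0$ or on the index $k$ below. Set
$$R_k=e^{k^4},\qquad d_k=R_{k-1}e^{-k^3},\qquad h_k=R_k(ke^k)^{-1/2},\qquad\rho(x)=(R_{k_0}^2+|x|^2)^{1/2}.$$
As $k\to\infty$,
\begin{equation}\label{scales}
d_k=R_k^{1-o(1)},\qquad R_{k-2}+R_{k-1}^2/R_k=o(d_k),\qquad d_k=o(R_{k-1}).
\end{equation}
For $l=1,2,3$ let $t_{k,l}(x)=|x-R_ke_l|-R_k$, and let $\bt_k=(t_{k,1},t_{k,2},t_{k,3})$. In $B_{10R_{k-1}}$ we have
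\begin{equation}\label{chart}
|\bt_k(x)+x|\le d_k,\qquad|D\bt_k+I|\le CR_{k-1}/R_k,\qquad|D^j\bt_k|\le CR_k^{1-j}\quad(j\ge2).
\end{equation}
Thus $\bt_k$ is a diffeomorphism of this ball onto a set containing $B_{9R_{k-1}}$. We denote its inverse by $\bt_k^{-1}$.

We define spheres and pins inductively, each with a sign $\sigma=\pm1$. Start with $P_{k_0-1}=\{0\}$ and $\sigma(0)=1$. Given $P_{k-1}$, choose numbers $\xi_{p,l}\in[8d_k,9d_k]$ for $p\in P_{k-1}$. Let $\cS_{k,l}$ consist of the spheres
$$S_l(p)=\{t_{k,l}=t_{k,l}(p)\},\qquad S_l'(p)=\{t_{k,l}=t_{k,l}(p)+\sigma(p)\xi_{p,l}\},\qquad p\in P_{k-1},$$
with signs $\sigma(p)$ and $-\sigma(p)$ respectively. The spheres in $\cS_k=\bigcup_l\cS_{k,l}$ form generation $k$. On each $S\in\cS_k$ choose a finite set $P(S)$ of pins, give them the sign of $S$, and let $P_k=\bigcup_{S\in\cS_k}P(S)$. By induction, the spheres of generation $k$ have radii within $4R_{k-1}$ of $R_k$, and $P_k\subset B_{3R_k}$.

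\begin{lemma}\label{geom}
The choices can be made so that the following hold for every $k\ge k_0$ and $S\in\cS_k$.
\begin{enumerate}
\item[(i)] The balls $B_{2h_k}(p)$, $p\in P(S)$, cover $S$, and the balls $B_{3h_k}(p)$ have bounded overlap. Also $\#P(S)\le Cke^k$ and $\#\cS_k,\#P_k\le e^{k^2}$.
\item[(ii)] For each $l$, the numbers $t_{k+1,l}(p)$, $p\in P_k$, are at distance at least $30d_{k+1}$ from each other and from $0$.
\item[(iii)] Each $p\in P(S)$ is at distance at least $3d_k$ from the other spheres of $\cS_k$.
\item[(iv)] Let $S_l\in\cS_{k+1,l}$ for $l=1,2,3$. If a point $x$ is within distance $1$ of each of $S,S_1,S_2,S_3$, then there is $p\in P(S)$ such that $x\in B_2(p)$ and $S_l=S_l(p)$ for all $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\xi_{0,l}$ arbitrarily, and suppose that $\cS_k$ is given. On each $S\in\cS_k$ take a maximal $h_k$-separated set. For each point $q$ of this set choose a pin uniformly at random in $S\cap B_{h_k}(q)$. Choose the $\xi_{p,l}$ uniformly in $[8d_{k+1},9d_{k+1}]$. All choices are independent. Property (i) always holds, since $\#P_k\le Cke^k\#P_{k-1}\le e^{2k-1}\#P_{k-1}$.

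Let $o$ be the center of $S$, and let $o'\neq o$ be a center used in generation $k$ or $k+1$. On $S$ we have $|x-o'|\le2|o-o'|$, and $|x-o'|^2$ agrees with an affine function with gradient $2(o-o')$. So the part of $S$ where $|x-o'|$ lies in an interval $I$ is a spherical zone of area at most $CR_k|I|$. Hence, for $p\in P(S)$, the random variable $|p-o'|$ has density at most $Cke^k/R_k$. The probability that (ii) or (iii) fails is therefore at most $Ce^{2k^2}ke^kd_{k+1}/R_k=o(1)$.

For (iv), let $\tau_l$ be the value of $t_{k+1,l}$ on $S_l$, and let $q=\bt_{k+1}^{-1}(\tau)$. A point $x$ as in (iv) satisfies $|x-q|<2$, so $\operatorname{dist}(q,S)\le3$. If $S_l=S_l(p)$ for one $p$ and all $l$, then $q=p$, and (iii) gives $p\in P(S)$.

In any other triple, either a primed sphere occurs or some pin occurs exactly once. Hence one of the $\tau_l$ has conditional density at most $1/d_{k+1}$ given the other two. Fixing the other two confines $q$ to an arc, in $B_{10R_k}$, of a circle of radius at least $R_{k+1}/2$. Along this arc the second derivative of $|q-o|^2$ with respect to arclength is at least $1$. So the part of the arc within distance $3$ of $S$ has length at most $CR_k^{1/2}$. Summing over all triples and all $S$, the probability that $\operatorname{dist}(q,S)\le3$ in one of these cases is at most $Ce^{4k^2}R_k^{1/2}/d_{k+1}=o(1)$. Thus (ii)--(iv) hold with positive probability.
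\end{proof}

For $S\in\cS_k$ with center $o$ and radius $r$, write $t_S=|x-o|-r$, and call $\{|t_S|<4d_k\}$ the collar of $S$. Lemma \ref{geom}, \eqref{scales} and \eqref{chart} give the following facts.
\begin{enumerate}
\item[(a)] The collars of generation $k$, and the regions between its spheres $S_l(p)$ and $S'_l(p)$, lie in $B_{3R_k}$. For $k>k_0$ they lie outside $B_{10d_k}$.
\item[(b)] For fixed $l$ and fixed parity of $k$, these collars are pairwise disjoint, and so are these regions.
\item[(c)] A pin $p$ is at distance at least $3d_k$ from $S\in\cS_k$, unless $p\in P(S)$ or $S=S_l(p)$ for some $l$.
\item[(d)] The balls $B_{2d_{k+1}}(p)$, for $p\in P_k$ and $k\ge k_0$, are pairwise disjoint. Each coordinate of such a pin satisfies $|p_l|\ge29d_{k+1}$.
\end{enumerate}

We now place a layer on each sphere. Fix a smooth odd function $g$ with $g'>0$, with $g(t)=t$ for $|t|\le1$, and with $g(t)=2-e^{-t}$ for $t\ge2$. In the collar of a sphere $S$ of radius $r$ put
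$$v_S=\sigma(S)g_r(t_S),\qquad g_r(t)=g(t)-(1-\chi(t))\frac{t}{r+t}\big(g(t)-2\operatorname{sgn}t\big).$$
Then $g_r'>0$ there, $g_r(t)=t$ for $|t|\le1$, and $g_r(t)=\pm(2-\frac r{r+t}e^{-|t|})$ for $\pm t\ge2$.

\begin{lemma}\label{profile}
There are $\lambda>0$ and $f,f_S\in C^\infty(\RR)$, with $f$ odd and independent of $S$, such that $Lv_S=f_S(v_S)$ for $|t_S|\le3d_k$, and
$$f_S(s)=f(s)=-\lambda(s\mp2)\ \text{ for }\pm s\ge2-e^{-4},\qquad\|f_S-f\|_{C^j}\le C/R_k\ \text{ for every }j.$$
\end{lemma}

\begin{proof}
Since $Lv_S$ is a function of $t_S$, it is a function $f_S$ of $v_S$. Define $f$ likewise by $L[g(x_1)]=f(g(x_1))$.

The functions $e^{\pm x_1}$ and $e^{\pm|x-o|}/|x-o|$ solve $\Delta v=v$. Their means over spheres of radius $|y|$ are thus $\sinh|y|/|y|$ times the value at the center. So $L$ multiplies them by $-\lambda$, where $\lambda=\int(\sinh|y|/|y|-1)J\,dy$, or $\lambda=1$ for the Laplacian. This gives the linear formula for $|t_S|\ge3$, and we use the same formula to extend $f$ and $f_S$ to $\RR$.

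Finally, on a ball of radius $10$ centered on $S$, the function $v_S$ is within $C/R_k$ in $C^j$ of a rigid motion of $g(x_1)$. This gives the last estimate.
\end{proof}

Put $\chi_S=\chi(t_S/d_k)$ and $w_S=2\sigma(S)\operatorname{sgn}t_S$. The components $u_4,\dots,u_9$ correspond to the six choices of $l$ and of a parity. Each of them carries the spheres of all the families $\cS_{k,l}$ with this $l$ and with $k$ of this parity. In the collar of a sphere $S$ that it carries, it equals
$$\chi_Sv_S+(1-\chi_S)w_S .$$
Outside these collars it equals $2$ between $S_l(p)$ and $S_l'(p)$, and $-2$ elsewhere. The inner sphere of each pair has sign $+1$, so by (b) this function is smooth. Its zero set is the union of its spheres.

Fix a smooth odd function $\gamma$ with $\gamma'>0$ and $\gamma(t)=2-1/\log t$ for $t\ge3$. We complete the definition of $u$ by
$$u_l=\gamma(x_l)\quad(l=1,2,3),\qquad u_{\bar\imath}=-u_i\quad(\bar\imath=i+9,\ 1\le i\le9).$$
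We call the six components $\pm\gamma(x_l)$ slow and the other twelve layered. All derivatives of $u$ are bounded, and $|u|<9$.

\section{A smooth cooperative potential}\label{secF}

For $z\in\RR^{18}$ with $|z_1|,|z_2|,|z_3|<2$, let $X(z)=(\gamma^{-1}(z_l))_{l=1}^3$, so that $X(u(x))=x$. We regard a function $\Psi(z,x)$ as a function of $z$ alone by substituting $x=X(z)$ and extending by zero. Since $\gamma^{-1}(s)=e^{1/(2-s)}$ near $s=2$,
\begin{equation}\label{inverse}
|(\gamma^{-1})^{(j)}(\gamma(t))|\le C\jb t\log^{2j}(2+|t|).
\end{equation}
Suppose that $|D_z^aD_x^j\Psi|\le C\epsilon(x)(N/\jb x)^j$ for all $a,j$, where $N\ge1$. The chain rule then gives
\begin{equation}\label{chain}
\big|D^j[\Psi(z,X(z))]\big|\le C\epsilon(x)\big(N\log^2(2+|x|)\big)^j,\qquad x=X(z).
\end{equation}
For $|x|\le3R_k$ we have $\log^2(2+|x|)\le Ck^8$. By \eqref{chain}, the function $\rho^{-10}$ is smooth on $\RR^{18}$. Similarly, let $f_0$ be the odd function defined by $L[\gamma(x_1)]=f_0(\gamma(x_1))$ and extended by zero. It is smooth, because the $j$-th derivative of $L[\gamma(x_1)]$ is $O(\jb{x_1}^{-2-j})$.

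We call a smooth function on $\RR^{18}$ \emph{small} if each of its $C^j(\RR^{18})$ norms tends to zero as $k_0\to\infty$. For example, $\rho^{-10}$ is small. We start from the decoupled potential $F^0=\sum_iF_i(z_i)$, where $F_i'=f_0$ for slow $i$ and $F_i'=f$ for layered $i$, and correct it in four steps.

\medskip\noindent{\bf Step 1. Curvature.}
Let $S\in\cS_k$ be carried by $u_i$, $4\le i\le9$. Set
$$\Phi_S(s)=\int_{2\sigma(S)}^s(f_S-f),\qquad\Psi_S(s,x)=\chi_S(x)\Phi_S(s)+(1-\chi_S(x))\Phi_S(w_S(x)),$$
and let $F^1=\sum_S[\Psi_S(z_i,x)+\Psi_S(-z_{\bar\imath},x)]$. Each term vanishes for $|x|\ge3R_k$. By \eqref{chain} with $\epsilon=1/R_k$ and $N=4R_k/d_k$, its $C^j$ norm is at most $CR_k^{-3/4}$. So $F^1$ is small.

The gradient $\nabla_x\Psi_S=(\Phi_S(s)-\Phi_S(w_S))\nabla\chi_S$ vanishes unless
\begin{equation}\label{off}
d_k\le|t_S(x)|\le2d_k\quad\text{and}\quad|s-w_S(x)|\ge e^{-4}.
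\end{equation}
This never happens near the graph $s=u_i(x)$. Hence $D^2(F^0+F^1)(u)$ is a diagonal matrix, whose entries we call $V_i$. For slow $i$ we have $V_i=f_0'(u_i)$. For layered $i$ we have $V_i=f_S'(v_S)$ on the cores $K_S=\{|t_S|\le5\}$ of its spheres, and $V_i=-\lambda$ elsewhere.

With $\omega(s)=1-\chi(2e^4s)$, define
$$\mu^1=\sum_SR_k^{-1/2}\Big[\chi\Big(\frac{t_S}{2d_k}\Big)-\chi\Big(\frac{2t_S}{d_k}\Big)\Big]\big[\omega(z_i-w_S)+\omega(z_{\bar\imath}+w_S)\big].$$
This function is nonnegative and small, and it vanishes along $u$. By \eqref{off}, $\partial_{jj'}F^1\ge-\mu^1$ on $\RR^{18}$ for $j\ne j'$.

\medskip\noindent{\bf Step 2. Tails.}
Let $\mathcal R_i=Lu_i-\partial_i(F^0+F^1)(u)$. It vanishes for slow $i$. For layered $i$ it is a sum, over the spheres of $u_i$, of functions of $t_S$. These functions are supported in $\{d_k-1\le|t_S|\le2d_k+1\}$ and are $O(e^{-d_k})$ with all their derivatives. Since $u_i$ is also a function of $t_S$ there,
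$$\sum_i\mathcal R_i\nabla u_i=\nabla E,\qquad E=\sum_SE_S,$$
where $E_S$ is a function of $t_S$ that vanishes for $t_S\ge3d_k$ and is $O(e^{-d_k})$ with all its derivatives. Put
$$F^2(z,x)=\chi(|z|/9)\Big[E(x)+\sum_i\mathcal R_i(x)(z_i-u_i(x))\Big].$$
At $z=u(x)$ we have $\nabla_xF^2=0$ and $\partial_{z_i}F^2=\mathcal R_i$. Therefore
\begin{equation}\label{solves}
Lu_i=\partial_i(F^0+F^1+F^2)(u)\qquad\text{for all }i.
\end{equation}
The contribution of $S\in\cS_k$ to $F^2$ is supported where $\rho\le4R_k$. By \eqref{chain} with $N=4R_k$, its $C^j$ norm is at most $Ce^{-d_k/2}$. So $F^2$ is small and $|D^2F^2|\le\rho^{-10}$.

\medskip\noindent{\bf Step 3. Pins.}
Fix $k\ge k_0$ and $l$. Let $i\le9$ be the index of the component carrying $\cS_{k,l}$. Let $y=(y_1,y_2,y_3)$ be the coordinates of $z$, among $z_4,\dots,z_9$, that correspond to $\cS_{k+1,1},\cS_{k+1,2},\cS_{k+1,3}$. Let $P=\bigcup_{S\in\cS_{k,l}}P(S)$. We shall express $u_i$ near $P$ in terms of $y$ and the slow variables. Put $a=(D\bt_{k+1})^{-T}\nabla t_{k,l}$. For $p\in P$ and $|y|\le1$, put
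$$x_p(y)=\bt_{k+1}^{-1}\big(\bt_{k+1}(p)+\sigma(p)y\big),\qquad q_p(y)=\sigma(p)\big[t_{k,l}(x_p(y))-t_{k,l}(p)\big]-a(x_p(y))\cdot y .$$
Taylor's formula for $t_{k,l}\circ\bt_{k+1}^{-1}$ gives $\|q_p\|_{C^j}\le C/R_k$. Define
$$U=a(x)\cdot y+\sum_{p\in P}\chi\Big(\frac{|x-p|}{d_{k+1}}\Big)q_p(y)$$
and, for $b=1,2$,
$$\vartheta_b=\chi(2bz_i)\,\chi(2b|y|)\,\chi\Big(\frac{b|z|}{18}\Big)\chi\Big(\frac{4b\,t_{k,l}(x)}{R_k}\Big)\Big[1-\chi\Big(\frac{|x|}{b\,d_{k+1}}\Big)\Big].$$
Let $\cJ$ consist of the indices $1,2,3$, the indices of $y$, and their barred indices. We call $(k,i,\cJ,U,\vartheta_1,\vartheta_2,P)$ a \emph{coupling}. It has the following properties.
\begin{enumerate}
\item[(C1)] $i\notin\cJ$, the function $U$ depends only on $(z_j)_{j\in\cJ}$, and $\sum_{j\in\cJ}u_j=0$.
\item[(C2)] $\vartheta_1=1$ on the support of $\vartheta_2$. On the support of $\vartheta_1$, the $j$-th derivatives of $U,\vartheta_1,\vartheta_2$ in $z$ are bounded by $Ck^{8j}$.
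\item[(C3)] $\vartheta_2(u)=1$ on $B_{1/8}(p)$ for $p\in P$. If $\vartheta_1(u(x))\neq0$, then $x\in B_2(p)$ for some $p\in P$, and $u_i(x)=U(u(x))$.
\end{enumerate}
Property (C1) and the first part of (C3) are immediate, and (C2) follows from \eqref{chain}. Suppose that $\vartheta_1(u(x))\ne0$. Then $d_{k+1}\le|x|\le3R_k$, and by (a) only generations $k$ and $k+1$ occur in this region. Since $|u_i(x)|<1$ and $|y|<1$, Lemma \ref{geom}(iv) applies and gives a pin $p\in P$. All four layers at $p$ have the sign $\sigma(p)$. Hence $x=x_p(y)$ and $u_i(x)=\sigma(p)[t_{k,l}(x)-t_{k,l}(p)]=U(u(x))$, which proves (C3).

We also pin the slow components, at the origin. Here $k=k_0$, $i\in\{1,2,3\}$ and $P=\{0\}$. The variables $y$ correspond to generation $k_0$, and $\cJ$ consists of their indices and barred indices. We take
$$U=\gamma\big(e_i\cdot\bt_{k_0}^{-1}(y)\big),\qquad\vartheta_b=\chi(2b|y|)\,\chi(b|z|/18)\,\chi(b|x|).$$
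Finally, with each coupling we include the one obtained by replacing $(i,U)$ with $(\bar\imath,-U)$ and keeping the cutoffs. All these couplings satisfy (C1)--(C3).

For each coupling put $\Sigma_{\cJ}=\sum_{j\in\cJ}z_j$ and
$$\Pi=e^{-k}\vartheta_2\big[4k^{18}\Sigma_{\cJ}^2-(z_i-U-k^9\Sigma_{\cJ})^2\big].$$
Let $F^3$ be the sum of all the $\Pi$. Each $C^j$ norm of $\Pi$ is at most $Ce^{-k}$ times a power of $k$, so $F^3$ is small. By (C1) and (C3), $\nabla\Pi(u)=0$ and
$$D^2\Pi(u)[\zeta,\zeta]=2e^{-k}\vartheta_2\Big[4k^{18}\Big(\sum_{j\in\cJ}\zeta_j\Big)^2-\Big(\zeta_i-\sum_{j\in\cJ}\beta_j\zeta_j\Big)^2\Big],\qquad\beta_j=\partial_jU+k^9\in[0,2k^9].$$
Thus the off-diagonal entries of $D^2\Pi(u)$ are nonnegative, and
\begin{equation}\label{pin}
-D^2\Pi(u)[\zeta,\zeta]\ge e^{-k}\vartheta_2(u)\Big[\zeta_i^2-Ck^{18}\sum_{j\in\cJ}\zeta_j^2\Big].
\end{equation}
Fix a smooth function $G$ with $G(t)\ge\max\{0,-t\}$, with $G=1$ on $[0,\infty)$, and with $G(t)=-t$ for $t\le-2$. Summing over the couplings, set
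$$\mu^3=\sum e^{-k}k^{-10}\vartheta_1\sum_{j\ne j'}G\big(e^kk^{10}\partial_{jj'}\Pi\big).$$
Then $\mu^3$ is nonnegative and small, and $\partial_{jj'}F^3\ge-\mu^3$ on $\RR^{18}$ for $j\ne j'$. Along $u$, each coupling contributes at most $Ce^{-k}k^{-10}\vartheta_1(u)$ to $\mu^3$.

\medskip\noindent{\bf Step 4. Cooperativity.}
Let $\mu=\mu^1+\rho^{-10}+\mu^3$, $\epsilon=\sup|D^2\mu|$ and $\Sigma=\sum_{j=1}^{18}z_j$. Our potential is
$$F=F^0+F^1+F^2+F^3+\mu\Sigma^2+\epsilon\Sigma^4 .$$
It is smooth, and it tends to $F^0$ in $C^\infty_{\rm loc}$ as $k_0\to\infty$. Since $\Sigma(u)=0$ and $\nabla F^3(u)=0$, equation \eqref{solves} shows that $u$ solves \eqref{grad}.

As $\mu\ge0$, Glaeser's inequality $|\nabla\mu|^2\le2\epsilon\mu$ holds. It gives
$$\partial_{jj'}(\mu\Sigma^2+\epsilon\Sigma^4)\ge2\mu-4|\Sigma|\sqrt{\epsilon\mu}+11\epsilon\Sigma^2\ge\tfrac32\mu .$$
By Steps 1--3 we conclude that, for $j\neq j'$,
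\begin{equation}\label{coop}
\partial_{jj'}F\ge\tfrac12\mu\ge0\ \text{ on }\RR^{18},\qquad\partial_{jj'}F(u)\ge\tfrac12\rho^{-10}>0\ \text{ on }\RR^3.
\end{equation}

\section{A stability inequality and the proof of the main result}\label{secstab}

\begin{prop}\label{stab}
For large $k_0$ and every $\zeta\in C_c^\infty(\RR^3;\RR^{18})$,
$$Q(\zeta):=\sum_i\int\zeta_iL\zeta_i-\sum_{i,j}\int\partial_{ij}F(u)\zeta_i\zeta_j\ge0 .$$
\end{prop}

\begin{proof}
Write $k_p=k$ for $p\in P_k$ with $k\ge k_0$, and $k_p=k_0$ for $p=0$. For a layered component $u_i$, let $\mathcal P_i$ be the union of the sets $P(S)$ over its spheres. Let $\mathcal P_i'$ be the set of pins $p$ such that some $S_l(p)$ is one of its spheres. For a slow component, let $\mathcal P_i=\{0\}$, and let $\mathcal P_i'$ consist of all the other pins.

We use \eqref{pin}, (C3), and the bounds on $D^2F^2$ and $\mu(u)$. They show that it suffices to prove, for each $i$ and each scalar $\zeta\in C_c^\infty(\RR^3)$,
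\begin{equation}\label{goal}
\int\zeta(L-V_i)\zeta+\sum_{p\in\mathcal P_i}e^{-k_p}\int_{B_{1/8}(p)}\zeta^2\ \ge\ C\,\mathcal W_i ,
\end{equation}
where $C$ is a given constant and
$$\mathcal W_i=\int\rho^{-10}\zeta^2+\sum_{\text{all }p}e^{-k_p}k_p^{-10}\int_{B_2(p)}\zeta^2+\sum_{p\in\mathcal P_i'}e^{-k_p}k_p^{18}\int_{B_2(p)}\zeta^2 .$$

We write $\zeta=\psi\eta$, with a smooth $\psi>0$ to be chosen, and use the ground state identity
\begin{equation}\label{ground}
\int\zeta L\zeta=\int\frac{L\psi}\psi\zeta^2+\frac12\iint\psi(x)\psi(x+y)[\eta(x)-\eta(x+y)]^2J(y)\,dy\,dx .
\end{equation}
For the Laplacian the last term is $\int\psi^2|\nabla\eta|^2$. Let $\Gamma(x)=\frac12\int[\eta(x)-\eta(x+y)]^2J(y)\,dy$, or $\Gamma=|\nabla\eta|^2$ for the Laplacian, and let $\cD(A)=\int_A\Gamma$. Let $\hat\eta$ be the convolution of $\eta$ with a fixed mollifier supported in $B_{1/8}$. Since $J\ge c$ on $B_\delta$, subdividing segments gives a Poincar\'e inequality on balls of fixed size. Hence
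\begin{equation}\label{local}
|\nabla\hat\eta(x)|^2+\int_{B_r(x)}|\eta-\hat\eta(x)|^2\le C\,\cD(B_r(x)),\qquad 1\le r\le6 .
\end{equation}

\medskip\noindent{\bf Case 1. Layered components.}
All sums below run over the spheres of $u_i$, and $k$ is the generation of $S$. Let $\psi_S=|\nabla v_S|$ and $\nu=\nabla t_S$. Differentiating the equation for $v_S$ gives $L(\psi_S\nu)=V_i\psi_S\nu$ for $|t_S|\le3d_k$. Taking the scalar product with $\nu(x)$, we get
$$(L-V_i)\psi_S(x)=-\int\psi_S(x+y)[1-\nu(x)\cdot\nu(x+y)]J(y)\,dy\ge-C_1R_k^{-2}.$$
For the Laplacian the middle term is $-\psi_S|D\nu|^2$. We choose
$$\psi=\rho^{-3}+\sum_S\chi_S\big(\psi_S+\lambda^{-1}C_1R_k^{-2}\big).$$
This function is bounded, and it is comparable to $1$ where $|t_S|\le9$.

Outside the cores $V_i=-\lambda$, so the added constant compensates the error $C_1R_k^{-2}$. The cutoff $\chi_S$ produces an error $O(R_k^{-2}d_k^{-2})$, which is $o(\rho^{-3})$ in the collar. Also $|L\rho^{-3}|\le C\rho^{-5}$, and $\rho^{-3}\le R_k^{-2}$ on $K_S$. Therefore
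$$(L-V_i)\psi\ge\frac\lambda2\rho^{-3}-C\sum_SR_k^{-2}\mathbf 1_{K_S}.$$
Set
$$\cD_S=\cD(\{|t_S|\le8\}),\qquad\cN_S=\cD_S+e^{-k}\sum_{p\in P(S)}\int_{B_{1/8}(p)}\eta^2 .$$
By \eqref{ground}, the left-hand side of \eqref{goal} is at least
\begin{equation}\label{lower}
c\sum_S\cN_S+\frac\lambda2\int\frac{\zeta^2}{\rho^3\psi}-C\sum_SR_k^{-2}\int_{K_S}\eta^2 .
\end{equation}

Let $\Omega=S\cap B_h(p)$, with $p\in S$ and $1\le h\le3R_k$. By the Poincar\'e inequality in two dimensions, the means of $\hat\eta$ over consecutive caps $S\cap B_{2^{-j}h}(p)$ differ by at most $C\|\nabla\hat\eta\|_{L^2(\Omega)}$. After at most $Ck^4$ steps we reach a cap of unit size. With \eqref{local} this gives
\begin{equation}\label{cap}
\frac1{|\Omega|}\int_\Omega|\hat\eta-\hat\eta(p)|^2\le Ck^8\,\cD(\Omega+B_1).
\end{equation}
Take $h=2h_k$ and sum over $p\in P(S)$. Lemma \ref{geom}(i) yields
$$ke^kR_k^{-2}\int_S\hat\eta^2\le Ck^8\cD_S+C\sum_{p\in P(S)}\int_{B_{1/8}(p)}\eta^2\le Ce^k\cN_S .$$
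Integrating \eqref{local} over $S$ with $r=6$ gives $\int_{K_S}\eta^2\le C\cD_S+C\int_S\hat\eta^2$. Hence
\begin{equation}\label{mass}
R_k^{-2}\Big(\int_S\hat\eta^2+\int_{K_S}\eta^2\Big)\le\frac Ck\cN_S ,
\end{equation}
and the negative term of \eqref{lower} is absorbed by the first one.

Next, \eqref{cap} with $\Omega=S$, together with \eqref{local} and \eqref{mass}, gives
$$\int_{B_2(p)}\zeta^2\le Ck^8\cN_S\qquad\text{for every }p\in S.$$
The pins lying on $S$ are the at most $Cke^k$ points of $P(S)$ and at most one point of $\mathcal P'_i$. Their contribution to $\mathcal W_i$ is at most
$$C\big(ke^k\cdot e^{-k}k^{-10}+e^{-k}k^{18}\big)k^8\cN_S\le\frac Ck\cN_S .$$
If a pin $p$ lies on no sphere of $u_i$, then $\rho^3\psi=1$ on $B_2(p)$ by (c). The contribution of these pins, and the term $\int\rho^{-10}\zeta^2$, are absorbed by the second term of \eqref{lower}. This proves \eqref{goal} for large $k_0$.

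\medskip\noindent{\bf Case 2. Slow components.}
Let $u_i=\pm\gamma(x_l)$, and choose $\psi=\gamma'(x_l)$. Then $L\psi=V_i\psi$ and $c\jb x^{-5/4}\le\psi\le C\jb{x_l}^{-1}$. The values of $\psi$ at points within distance $1$ are comparable. By \eqref{ground}, the left-hand side of \eqref{goal} is at least $c\cN$, where
$$\cN=\int\psi^2\Gamma+e^{-k_0}\int_{B_{1/8}}\eta^2 .$$
Apply Hardy's inequality $\int_1^\infty r^{-5/2}(w-w(1))^2\,dr\le\frac{16}9\int_1^\infty r^{-1/2}w'^2\,dr$ to $\hat\eta$ on each ray from the origin. With \eqref{local} we obtain
\begin{equation}\label{hardy}
\int\jb x^{-9/2}\eta^2\le C\int\jb x^{-5/2}\Gamma+C\int_{B_{1/8}}\eta^2\le Ce^{k_0}\cN .
\end{equation}

Let $p\in P_k$ with $k\ge k_0$, and let $d=d_{k+1}$. In three dimensions, the means of $\hat\eta$ over $B_r(p)$ and $B_{r/2}(p)$ differ by at most $Cr^{-1/2}\|\nabla\hat\eta\|_{L^2(B_r(p))}$. Summing over dyadic $r$ between $1$ and $d$ and using \eqref{local}, we find
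$$\int_{B_2(p)}\eta^2\le C\,\cD(B_{2d}(p))+Cd^{-3}\int_{B_{2d}(p)}\eta^2 .$$
By (d), on $B_{2d}(p)$ the function $\psi$ is comparable to $\psi(p)\le C/d$. By \eqref{scales}, $d^{-5}\le e^{-k}\jb x^{-9/2}$ there. These balls are disjoint, so multiplying by $\psi(p)^2$ and using \eqref{hardy} gives $\sum_{p\ne0}\int_{B_2(p)}\zeta^2\le C\cN$. We use \eqref{hardy} again for the pin $0$ and for the term with $\rho^{-10}$. The result is
$$\mathcal W_i\le C\big(e^{-k_0}k_0^{18}+k_0^{-10}+e^{k_0}R_{k_0}^{-5}\big)\cN ,$$
and \eqref{goal} follows for large $k_0$.
\end{proof}

It remains to pass from this inequality to Definition \ref{stable}. We use an exhaustion argument, as in \cite{gg,fg,hrsv}.

\begin{lemma}\label{positive}
Let $A=D^2F(u)$. The system $L\phi=A\phi$ has a smooth solution all of whose components are positive.
\end{lemma}

\begin{proof}
Take $0\le\theta_j\in C_c^\infty(\RR^3\setminus B_j)$ with $\theta_j\not\equiv0$. Since $A$ is bounded and $Q\ge0$, the functional
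$$Q(\zeta)+j^{-1}\|\zeta\|_{L^2}^2-2\sum_i\int\theta_j\zeta_i$$
has a unique minimizer $\phi^j\neq0$ in $H^{\alpha/2}$, where $\alpha=2$ for the Laplacian. By \eqref{coop}, replacing the components by their absolute values does not increase the functional. So $\phi^j_i\ge0$, and $\Phi=\sum_i\phi_i^j$ satisfies $L\Phi+C\Phi\ge0$.

We claim that $\int_{B_R}\Phi\le C_R\int_{B_1}\Phi$. For the Laplacian this is the weak Harnack inequality. In the nonlocal case, test with $0\le\omega\in C_c^\infty(B_r)$ equal to $1$ on $B_{r-\delta/4}$. Then $L\omega\le0$ outside $B_r$, and $L\omega\le-c$ on $B_{r+\delta/2}\setminus B_r$. Hence $\int_{B_{r+\delta/2}}\Phi\le C_r\int_{B_r}\Phi$, and the claim follows by iteration.

Multiply $\phi^j$ by a constant so that $\int_{B_1}\Phi=1$. A subsequence converges weakly to a nonzero vector $\phi$ of nonnegative Radon measures. Since $L$ preserves $C_c^\infty$, we have $L\phi=A\phi$ in the sense of distributions.

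The symbol $\ell$ of $L$ satisfies $1+\ell(\xi)\simeq\jb\xi^\alpha$, and $\sqrt\ell$ is subadditive. Thus $|\ell(\xi)-\ell(\xi')|\le C\jb{\xi-\xi'}^\alpha\jb{\xi'}^{\alpha/2}$, and the commutator of $L$ with a cutoff maps $H^s$ to $H^{s-\alpha/2}$. As $L$ has finite range, $\phi\in H^s_{\rm loc}$ implies $\phi\in H^{s+\alpha/2}_{\rm loc}$. So $\phi$ is smooth.

If some $\phi_i$ vanishes at a point, then $\phi_i\equiv0$ by the strong maximum principle. The $i$-th equation and \eqref{coop} then force $\phi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n=3$. By Section \ref{secF} and Lemma \ref{positive}, $u$ is a stable solution of \eqref{grad}, and $F$ has the stated properties. The zero set of a layered component is a locally finite union of disjoint spheres, so this component is not one-dimensional.

For \eqref{energy} it suffices to consider $R_{k-1}\le R\le R_k$ with $k\ge k_0$. Each slow component, and the layer around each sphere, contributes at most $CR^2$ to $\int_{B_R(x_0)}|\nabla u|^2$. There are at most $Ce^{k^2}$ spheres of generation at most $k+1$. Since $R=o(d_{k+2})$, it follows from (b) that the ball meets the support of at most one later layer in each component. Finally $k\le1+(\log R)^{1/4}$, which gives \eqref{energy}.

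Now let $n>3$. On functions of $(x_1,x_2,x_3)$, the operator $L$ acts as $-\Delta$ in $\RR^3$, or as the operator with kernel $\int_{\RR^{n-3}}J(y,y')\,dy'$. This kernel is radial and satisfies \eqref{J} in $\RR^3$. We apply the case $n=3$ and extend $u$ and $\phi$ as constants in the remaining variables.
\end{proof}

\section{Energy growth and nonsymmetric systems}\label{seclast}

\subsection{Quadratic energy growth}

\begin{proof}[Proof of Proposition \ref{prop1}]
We write the formulas for nonlocal operators, the local ones being analogous. Let $Q$ be the quadratic form of the linearized system. Fix $l$, and let $\psi=\partial_{x_l}u$ and $\sigma_i=\psi_i/\phi_i$. By symmetry of the system,
$$\sum_i\frac{L_i\phi_i}{\phi_i}\zeta_i^2-\sum_{i,j}\partial_jH_i(u)\zeta_i\zeta_j=\sum_{i<j}\partial_jH_i(u)\phi_i\phi_j\Big(\frac{\zeta_i}{\phi_i}-\frac{\zeta_j}{\phi_j}\Big)^2\ge0 .$$
We combine this with \eqref{ground} and with the fact that $\psi$ solves the linearized system. For a compactly supported Lipschitz function $\eta$ we get
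\begin{align*}
\sum_i\iint\phi_i(x)\phi_i(x+y)\big[(\eta\sigma_i)(x)-(\eta\sigma_i)(x+y)\big]^2J_i&\le2Q(\eta\psi)\\
&=\sum_i\iint\psi_i(x)\psi_i(x+y)[\eta(x)-\eta(x+y)]^2J_i .
\end{align*}
Since $[\eta(x)-\eta(x+y)]^2\le|y|^2\int_0^1|\nabla\eta(x+ty)|^2dt$, the right-hand side is at most
$$C\sup_{x_0}\int|\nabla u(x+x_0)|^2|\nabla\eta(x)|^2dx.$$
For $\eta=\min\{1,(2-2\log|x|/\log R)_+\}$ this is $O(1/\log R)$. By Fatou's lemma each $\sigma_i$ is constant. As $l$ is arbitrary, $\nabla u_i$ is $\phi_i$ times a constant vector.
\end{proof}

\subsection{Nonsymmetric systems in the plane}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\kappa\le1$, and that $L(t^2)=-2$ on functions of one variable $t$. Put $h=\jb t^{-2}$ and $W=t+t^3/3$. Then $hW'=1$ and $(L+2h)W'=0$.

\medskip\noindent{\bf Step 1. Functions of one variable.}
Let $s=\frac1{10}\log\jb t$, so that $|s'|\le\frac1{20}$. For $j=0,1$ let $q_j=\operatorname{dist}(s+j,2\mathbb Z)$. Take a smooth $\theta$ with $\theta(s+2)=\theta(s)+2$ and $\theta=0$ on $[-0.9,0.9]$, and put $a_j=e^{-40\theta(s+j)}\simeq\jb t^{-4}$.

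Let $b$ be a smooth nondecreasing function on $[0,1]$ that equals $1$ exactly on $[0,0.6]$ and equals a large constant $B$ on $[0.8,1]$. We take $b$ so close to $1$ in $C^2([0,0.7])$ that $b_j=b(q_j)$ satisfies $|Lb_j|\le h$ where $q_j\le0.65$. Define
$$v_j=a_jW,\quad\varphi_j=a_jb_j\quad(j=0,1),\qquad v_2=\gamma,\quad\varphi_2=B\jb t^{-3}.$$
Put $r_i=(L+(K+2)h)v_i'$ and $r_i^*=(L+(K+2)h)\varphi_i$. We claim that, for $B$ and then $K$ large,
\begin{equation}\label{cone}
r_i^*-h|r_i|\ge h\varphi_i,\qquad i=0,1,2 .
\end{equation}
Where $q_j\le0.8$, the function $a_j$ is constant on $[t-1,t+1]$. There the left-hand side for $i=j$ equals $a_j[Lb_j+2hb_j+Kh(b_j-1)]$, which gives \eqref{cone}. In the remaining cases $h|v_i'|\le\varphi_i/2$ for large $B$, and $|L\varphi_i|+h|Lv_i'|\le Ch\varphi_i$. So \eqref{cone} holds for large $K$.

\medskip\noindent{\bf Step 2. The linearized system.}
Let $u$ have the fourteen components $\pm v_i(x_l)$, for $i=0,1,2$ and $l=1,2$, and $\pm w$, where $w=\chi(|x|)$. Let the corresponding components of $\phi$ be $\varphi_i(x_l)$ and a large constant $B'$, for both signs. Let $\Phi$ be the sum of the components of $\phi$, and let $\nu=\epsilon\jb x^{-10}$. Let $\omega_0+\omega_1=1$ be a partition of unity, periodic in $s$, with $\omega_j$ supported in $\{q_j\le0.6\}$.

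We define a matrix $A(x)$ by placing $\nu$ in every entry and adding the following terms.
\begin{itemize}
\item In the row of $v_i(x_l)$, add $-(K+2)h$ on the diagonal. For $j=0,1$, add $\omega_j(r_i^*-\nu\Phi\pm hr_i)/(2a_j)$ in the column of $\pm v_j(x_l)$. Functions of one variable are evaluated at $x_l$.
\item In the row of $w$, add $(\bar p\pm p_l)/2$ in the column of $\pm\gamma(x_l)$. Here $p_l=(L+1)\partial_{x_l}w/\gamma'(x_l)$, and $\bar p\in C_c^\infty$ satisfies $\bar p\ge|p_1|,|p_2|$. Add $\tau-1$ and $\tau$ in the columns of $w$ and $-w$, where $(1-2\tau)B'=\nu\Phi+\bar p\,[\varphi_2(x_1)+\varphi_2(x_2)]$.
\item The rows of the negatives are obtained by exchanging the two columns in each pair.
\end{itemize}
The components of $u$ sum to zero, and direct substitution gives $A\nabla u=L\nabla u$ and $A\phi=L\phi$. By \eqref{cone}, all off-diagonal entries of $A$ are positive if $B'$ is large and then $\epsilon$ is small.

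\medskip\noindent{\bf Step 3. The nonlinearity.}
Recover $x=X(z)$ from the two components $\gamma(x_l)$ as in Section \ref{secF}, and set
$$H(z)=Lu(x)+A(x)(z-u(x)),\qquad x=X(z).$$
Apart from constants, the entries of $Lu$, $A$ and $Au$ are sums of terms of two kinds. Those of the first kind depend on one variable $x_l$ and are $O(\jb{x_l}^{-1})$. Those of the second kind are $O(\jb x^{-1})$. Both gain a factor $\jb{x_l}^{-1}$ with each derivative in $x_l$. By \eqref{inverse}, each term extends by zero to a smooth function of the coordinates of $z$ on which it depends. So $H$ extends smoothly to $\RR^{14}$.

Clearly $H(u)=Lu$, and $DH(u)=A$ because $A\nabla u=L\nabla u$. Hence $u$ is stable, and its component $w$ is nonzero and compactly supported.
\end{proof}

\end{document}
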